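\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the nesting of high rank loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a nondegenerate projective variety, and write $W_k$ for the closure of the set of points whose rank with respect to $X$ is exactly $k$.
Buczy\'nski, Han, Mella, and Teitler proved that the join of $W_k$ and $X$ lies in $W_{k-1}$ whenever $k$ exceeds the generic rank.
We give an elementary proof, by changing the coordinates of a point one at a time.
It uses no induction, no irreducible components, and no facts about joins beyond their definition.
\end{abstract}

\maketitle

\section{Introduction}

Changing one entry of a matrix changes its rank by at most one.
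So if one matrix is turned into another entry by entry, every intermediate rank is met along the way.
The same holds for tensors.
A tensor, unlike a matrix, can have rank greater than the generic rank,
and we show that this observation is enough to explain why the loci of such tensors are nested.

More generally, let $X \subseteq \PP^N$ be a nondegenerate variety over an algebraically closed field.
Write $g$ and $m$ for the generic and maximal ranks with respect to $X$, and put
\[
  W_k = \overline{\{ p \in \PP^N : \rank(p) = k \}}.
\]
Definitions are recalled in \S\ref{sect: background}.
The systematic study of the loci $W_k$ with $k > g$ was begun by Buczy\'nski, Han, Mella, and Teitler.
Their main theorem \cite[Theorem 3.1]{BHMT}, stated for irreducible $X$ in characteristic zero,
says that the join $W_k + X$ is contained in $W_{k-1}$ for $g+1 \leq k \leq m$.
From it they derive their codimension bound for these loci, and the bound $m \leq 2g-1$ for homogeneous varieties.
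Ballico, Bernardi, and Ventura \cite{BBV} give examples in which $W_k + X \neq W_{k-1}$.

The proof in \cite{BHMT}, which is the only earlier one we know, is a descending induction on $k$.
For each irreducible component $W$ of $W_k$, a general point of $W+X$ has rank $k+1$, $k$, or $k-1$.
The first two values are excluded by showing, with the inductive hypothesis and the maximality of $W$, that $X$ would lie in the vertex of $W$.
This uses the constructibility of the sets of given rank, the irreducibility of joins, and the linearity of the vertex.

Here we prove the full statement without any of these, see Theorem~\ref{thm: nesting}.
We reverse the order of deduction.
First we show directly, for any single $k \geq g$, that an equation of $W_k$ vanishes at every point of rank at least $k$.
The statement about joins, although it looks stronger, then follows by translating and taking closures.
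The argument applies unchanged to reducible $X$ and in every characteristic.

The closest related results concern real ranks.
Friedland \cite[Theorem 7.1]{Fri} showed that the typical ranks of real three-way tensors are consecutive integers,
and Bernardi, Blekherman, and Ottaviani \cite[Theorem 1.1]{BBO} extended this to all real varieties; see \cite{BDE} for subranks.
The proof in \cite{BBO}, like the one in \cite{BHMT}, shows that a failure would produce a proper closed set stable under adding points of $X$.
We share with both proofs the elementary inequality \eqref{eq: step} below.
Passing from one object to another a coordinate at a time is also an old device,
known in cryptography as the hybrid argument and usually traced there to \cite{GM}.

\section{Background}\label{sect: background}

Fix a vector space $V$ of dimension $N+1$ over an algebraically closed field, and let $\PP^N = \PP V$.
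Closures are taken in the Zariski topology, and varieties may be reducible.
For a variety $Y \subseteq \PP V$, let $\widehat{Y} \subseteq V$ be its affine cone, including $0$.
If $Y$ is the closure of a nonempty set $S$, then $\widehat{Y}$ is the closure of $\{ v \neq 0 : [v] \in S \}$,
because the ideal of this set is homogeneous.

\subsection{Ranks and secant varieties}

Let $X \subseteq \PP V$ be \emph{nondegenerate}, meaning that $\widehat{X}$ spans $V$.
The \emph{rank} of a vector $v$, and of the point $[v]$ if $v \neq 0$, is the least number of elements of $\widehat{X}$ whose sum is $v$.
Since $\widehat{X} = -\widehat{X}$, we have
\begin{equation}\label{eq: step}
  \lvert \rank(v+x) - \rank(v) \rvert \leq 1 \qquad \text{for all } v \in V,\ x \in \widehat{X}.
\end{equation}
The \emph{maximal rank} is denoted $m$.
Each of the values $1,\dotsc,m$ occurs, as one sees from the partial sums of a shortest expression for a vector of rank $m$.

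The \emph{secant variety} $\sigma_r(X)$ is the closure of $\{p \in \PP^N : \rank(p) \leq r\}$,
and the \emph{generic rank} $g$ is the first $r$ for which it fills $\PP^N$.
Thus the vectors of rank at most $g$ are dense in $V$.
Also $W_g = \PP^N$, since $\PP^N = \sigma_{g-1}(X) \cup W_g$ is not a union of two proper closed subsets.

\subsection{Joins}

For varieties $Y, Z \subseteq \PP V$, the \emph{join} $Y+Z$ is the smallest closed set
containing every line through a point of $Y$ and a different point of $Z$.
So a variety $W$ contains $Y+Z$ as soon as $y + z \in \widehat{W}$ for all $y \in \widehat{Y}$ and $z \in \widehat{Z}$.

\section{General Results}

\begin{theorem}\label{thm: nesting}
Let $X \subseteq \PP^N$ be a nondegenerate variety with generic rank $g$ and maximal rank $m$, and let $g \leq k < m$.
Then $W_k$ contains every point of rank at least $k$, and
\[
  W_{k+1} + X \subseteq W_k .
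\]
In particular $W_m \subseteq W_{m-1} \subseteq \dotsb \subseteq W_g = \PP^N$.
\end{theorem}

\begin{proof}
Take coordinates on $V$ with respect to a basis contained in $\widehat{X}$.
By \eqref{eq: step}, changing one coordinate of a vector changes its rank by at most one.

Let $p = (p_0,\dotsc,p_N)$ have rank at least $k$, and let $F$ be a homogeneous polynomial vanishing on $W_k$.
Consider the polynomial
\[
  G(t_0,\dotsc,t_N) = \prod_{i=0}^{N+1} F(t_0,\dotsc,t_{i-1},p_i,\dotsc,p_N).
\]
The arguments of $F$ in this product lead from $p$ to $t$, one coordinate at a time.
If $\rank(t) \leq k$, then one of them has rank exactly $k$, so $G(t) = 0$.
Such vectors $t$ are dense in $V$ because $k \geq g$.
Hence $G$ vanishes identically, and $F(p)^{N+2} = G(p) = 0$.
As $F$ was arbitrary, $p \in \widehat{W}_k$.

Now let $x \in \widehat{X}$.
The closed set $\{ v \in V : v + x \in \widehat{W}_k \}$ contains every vector of rank $k+1$,
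by \eqref{eq: step} and what we have just proved.
So it contains their closure $\widehat{W}_{k+1}$.
This gives $W_{k+1} + X \subseteq W_k$, and the case $x = 0$ gives $W_{k+1} \subseteq W_k$.
\end{proof}

\begin{remark}
Over $\mathbb{C}$ the first step can be seen without polynomials.
Given $p$ of rank at least $k$, choose a vector $t$ of rank $g$ all of whose coordinates are within $\epsilon$ of those of $p$.
Replace the coordinates of $p$ by those of $t$, one after another.
Every vector obtained is again within $\epsilon$ of $p$ in each coordinate, and one of them has rank $k$.
\end{remark}

\begin{remark}
The inclusions $W_{k+1} \subseteq W_k$ in Theorem~\ref{thm: nesting} are strict.
If equality held, then $\widehat{W}_{k+1}$ would be stable under adding elements of $\widehat{X}$, so it would be all of $V$.
The points of rank $k+1$ would then be dense,
contrary to the standard fact that all points of some dense open set have rank $g$.
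\end{remark}

\begin{thebibliography}{BHMT}

\bibitem[BBV]{BBV}
E.~Ballico, A.~Bernardi, and E.~Ventura,
\emph{Strict inclusions of high rank loci},
arXiv:1907.06203.

\bibitem[BBO]{BBO}
A.~Bernardi, G.~Blekherman, and G.~Ottaviani,
\emph{On real typical ranks},
Boll. Unione Mat. Ital. \textbf{11} (2018), 293--307; arXiv:1512.01853.

\bibitem[BDE]{BDE}
B.~Biaggi, J.~Draisma, and S.~Eggleston,
\emph{Real subrank of order-three tensors},
arXiv:2503.17273.

\bibitem[BHMT]{BHMT}
J.~Buczy\'nski, K.~Han, M.~Mella, and Z.~Teitler,
\emph{On the locus of points of high rank},
Eur. J. Math. \textbf{4} (2018), 113--136; arXiv:1703.02829.

\bibitem[Fri]{Fri}
S.~Friedland,
\emph{On the generic and typical ranks of 3-tensors},
Linear Algebra Appl. \textbf{436} (2012), 478--497; arXiv:0805.3777.

\bibitem[GM]{GM}
S.~Goldwasser and S.~Micali,
\emph{Probabilistic encryption},
J. Comput. System Sci. \textbf{28} (1984), 270--299.

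\end{thebibliography}

\end{document}
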